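# Short proofs of Elek's theorems on combinatorial cost and hyperfiniteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek's paper *The combinatorial cost* has three theorems: large girth sequences attain their cost; the cost is bounded in terms of homology and rank gradients; and the finite quotients of a group form a hyperfinite sequence exactly when the group is amenable. We give short proofs of all three at full strength. An exchange argument applied to an optimal partition replaces quasi-tilings. One injection gives both lower bounds on cost. The required case of Lück's approximation theorem is proved directly.

## 1. The theorems

Elek [E] does not single out one of his three theorems, so we prove them all.

A *graph sequence* $\mathcal G=(G_n)$ consists of finite simple graphs of uniformly bounded degree with $|V(G_n)|\to\infty$. Write $\mathcal H\simeq\mathcal G$ if $V(H_n)=V(G_n)$ and there is an integer $L$, independent of $n$, such that the ends of each edge of either graph are at distance at most $L$ in the other. Put
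$$e(\mathcal G)=\liminf_n\frac{|E(G_n)|}{|V(G_n)|},\qquad c(\mathcal G)=\inf_{\mathcal H\simeq\mathcal G}e(\mathcal H).$$

For a field $K$, let $C^q_K(G)$ be the subspace of the oriented edge space spanned by the cycles of length at most $q$. Put
$$\beta_K(\mathcal G)=\inf_q\,\liminf_n\frac{|E(G_n)|-\dim C_K^q(G_n)}{|V(G_n)|}-1 .$$

A partition of the vertices *cuts* an edge if its ends lie in different parts. Let $\kappa_k(G)$ be the least number of edges cut by a partition into parts of size at most $k$, divided by $|V(G)|$. The sequence $\mathcal G$ is *hyperfinite* if $\inf_k\liminf_n\kappa_k(G_n)=0$.

**Theorem A.** *If the girth of $G_n$ tends to infinity, then $c(\mathcal G)=e(\mathcal G)$.*

For the other two theorems, let $\Gamma$ be an infinite group with a finite symmetric generating set $S\not\ni1$. Let $\Gamma_1\ge\Gamma_2\ge\cdots$ be normal subgroups of finite index with trivial intersection. Put $Q_n=\Gamma/\Gamma_n$ and $N_n=|Q_n|$. Let $G_n$ be the simple Cayley graph of $Q_n$, with edges $\{x,xs\}$ for $s\in S$.

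A finite subset of $\Gamma\setminus\{1\}$ misses $\Gamma_n$ for large $n$. So for each $r$, the $r$-balls of $G_n$ are eventually isomorphic to those of the Cayley graph of $\Gamma$.

Write $d(\Lambda)$ for the least number of generators of a group $\Lambda$, and $b_1^{(2)}$ for the first $L^2$-Betti number.

**Theorem B.** *We have*
$$c(\mathcal G)-1\le\lim_n \frac{d(\Gamma_n)}{N_n}.$$
*If $\Gamma$ is finitely presented, then for every prime $p$,*
$$\beta_{\mathbb Q}(\mathcal G)=b_1^{(2)}(\Gamma)\le\liminf_n\frac{\dim H_1(\Gamma_n,\mathbb F_p)}{N_n}=\beta_{\mathbb F_p}(\mathcal G)\le c(\mathcal G)-1 .$$

**Theorem C.** *The sequence $\mathcal G$ is hyperfinite if and only if $\Gamma$ is amenable.*

## 2. Earlier proofs, and what is new

**Theorem C.** The difficulty is to turn overlapping Følner sets into a partition. I know three earlier methods.

- Elek quotes a quasi-tiling theorem of Ornstein–Weiss type and then estimates three kinds of cut edges. See also Elek–Szabó [ES] for sofic approximations.
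- Kaiser [K] shows that property A implies hyperfiniteness. In the short form of this approach, one finds a small set with small boundary in every subgraph and removes such sets one after another [E2, §2].
- Benjamini, Lyons, Peres and Schramm [BLPS, Theorem 5.1] place Følner sets at random, and their construction adapts to finite quotients. Overlaps can also be resolved by a random order, as in [CKR].

Each method builds a partition and analyses the construction. **The proof in §3 needs no construction.** In an optimal partition, at most $|\partial A|$ cut edges meet any small set $A$. Summing this inequality over the translates of one Følner set proves the theorem. There is no iteration, passage to subgraphs, randomness or leftover set. The argument also determines $\kappa_k$ within a factor of two for every $k$. Exchange arguments are familiar from local search, but I have not seen this one used for hyperfiniteness. It is the principal new idea of this note.

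**Theorem A.** Elek first proves that $\beta_K$ is invariant under $\simeq$. He passes to $\mathcal G\cup\mathcal H$ and uses two surjections between quotients of edge spaces. Abért and Tóth [AT] derive the theorem, for convergent edge densities, from graph limits and Gaboriau's theorem on treeings.

The underlying finite inequality predates [E]. Rabinovich and Raz [RR] used algebraic topology to show that embedding a graph of girth $g$ in a graph of the same order with fewer edges requires distortion at least $g/3-1$. This was improved to $g-1$ in [N].

In §4, one injection replaces the invariance theorem and gives both Theorem A and the last inequality of Theorem B. Routing edges along short paths and counting dimensions is already Elek's idea; the simplification is that one map suffices. I know [RR] and [N] only through their abstracts and later accounts, so I claim no priority over them for the large girth case of this argument.

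**Theorem B.** Elek combines the invariance theorem, cellular homology of covering complexes, and Lück's approximation theorem [L], which he quotes. Carderi, Gaboriau and de la Salle [CGS] obtain generalizations through ultraproducts. Abért, Gelander and Nikolov [AGN] show that the rank gradient inequality is an equality.

In §5, the whole second assertion is read off from the kernel of one integer matrix. The approximation step keeps Lück's two ideas, comparison of traces and integrality. The usual analysis of spectral measures near zero (see [Ki], or [LU, Proposition 6.6] for a quantitative version) is replaced by one inequality for the logarithmic series. Lyons [Ly] uses the same series to count spanning trees. Our proof of the first assertion is the standard transversal argument (compare [AGN]), included for completeness.

Apart from elementary algebra and Hilbert space theory, we use only Følner's criterion and the standard description of $b_1^{(2)}$ recalled in §5.4.

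## 3. Proof of Theorem C

For a vertex set $A$ in a graph $X$, let $\partial A$ be the set of edges with exactly one end in $A$. An edge *meets* $A$ if it has at least one end in $A$. Put
$$h_k(X)=\min_{1\le|A|\le k}\frac{|\partial A|}{|A|}.$$

**Lemma 1.** *For every finite Cayley graph $X$ and every $k\ge1$,*
$$\tfrac12h_k(X)\le\kappa_k(X)\le h_k(X).$$

*Proof.* Among the partitions of $V=V(X)$ into parts of size at most $k$, take one whose set $C$ of cut edges is smallest. Summing $|\partial A|\ge h_k|A|$ over its parts gives $2|C|\ge h_k|V|$, the lower bound.

Now let $A$ be any set of at most $k$ vertices. Remove its vertices from their parts and make $A$ a new part. All parts still have size at most $k$. Edges not meeting $A$ are unaffected, and the cut edges meeting $A$ are now exactly those of $\partial A$. By minimality,
$$\text{at most }|\partial A|\text{ edges of }C\text{ meet }A.\tag{1}$$

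Let $F$ attain $h_k$, and sum (1) over the translates $A=gF$, $g\in V$. Every vertex lies in $gF$ for exactly $|F|$ values of $g$, so every edge of $C$ is counted at least $|F|$ times. Hence $|F|\,|C|\le|V|\,|\partial F|$, the upper bound. ∎

*Proof of Theorem C.* Let $X$ be the Cayley graph of $\Gamma$. The boundary of a set is the disjoint union of the boundaries of its components, so $h_k$ is always attained by a connected set. In a Cayley graph it therefore depends only on the ball of radius $k$. Thus $h_k(G_n)=h_k(X)$ for large $n$, and Lemma 1 gives
$$\tfrac12h_k(X)\le\liminf_n\kappa_k(G_n)\le h_k(X).$$
So $\mathcal G$ is hyperfinite if and only if $\inf_kh_k(X)=0$. This is Følner's criterion for amenability. ∎

Neither constant in Lemma 1 can be improved. The lower bound is attained when $k=1$. The complete graph on $k+1$ vertices has $h_k=1$ and $\kappa_k=k/(k+1)$.

## 4. Proof of Theorem A

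A *form* on a graph $G$ is a $K$-valued function $\omega$ on oriented edges with $\omega(y,x)=-\omega(x,y)$. Let $Z^q_K(G)$ be the space of forms that sum to zero around every cycle of length at most $q$. It is the annihilator of $C^q_K(G)$, so
$$\dim Z^q_K(G)=|E(G)|-\dim C^q_K(G).\tag{2}$$
Such a form sums to zero around every closed walk of length at most $q$. Indeed, splitting the walk at repeated vertices decomposes it into cycles and walks of the form $x,y,x$.

**Lemma 2.** *Let $G,H$ be finite graphs on the same vertex set. Suppose the ends of each edge of either graph are at distance at most $L$ in the other. Then $\dim Z^q_K(G)\le|E(H)|$ for $q=L^2+1$.*

*Proof.* For each edge of $H$, fix a path in $G$ of length at most $L$ joining its ends, and call it a *route*. Map each $\omega\in Z^q_K(G)$ to the list of its sums along the $|E(H)|$ routes.

Suppose all these sums vanish. The ends of any edge $a$ of $G$ are joined by a chain of at most $L$ routes, each traversed in one direction or the other. Together with $a$, they form a closed walk of length at most $q$. Hence $\omega(a)=0$. So the map is injective. ∎

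*Proof of Theorem A.* Let $\mathcal H\simeq\mathcal G$ with constant $L$. For large $n$, the graph $G_n$ has no cycle of length at most $L^2+1$, so Lemma 2 says that $|E(G_n)|\le|E(H_n)|$. Thus $e(\mathcal G)\le e(\mathcal H)$, with equality when $\mathcal H=\mathcal G$. ∎

With $K=\mathbb F_2$, this proof needs only counting. Send a set of edges of $G_n$ to the set of edges of $H_n$ whose routes use it an odd number of times. This map is injective, so $2^{|E(G_n)|}\le2^{|E(H_n)|}$.

For an arbitrary graph sequence and any field, Lemma 2 and (2) give
$$\beta_K(\mathcal G)\le c(\mathcal G)-1.\tag{3}$$

## 5. Proof of Theorem B

### 5.1. The rank gradient

Fix $j$. Choose a generating set $Y$ of $\Gamma_j$ of size $d(\Gamma_j)$, and a set $U\ni1$ of coset representatives for $\Gamma_j$ in $\Gamma$.

For $n\ge j$, define $H_n$ on $Q_n$ by joining each $x\in\Gamma_j/\Gamma_n$ to $xt$ for all $t\in Y\cup(U\setminus\{1\})$. Discard loops and repeated edges. For $n<j$, put $H_n=G_n$. The degrees of $H_n$ are bounded independently of $n$, and so are the $G_n$-distances between the ends of its edges.

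Conversely, for $n\ge j$, every edge of $G_n$ has the form $\{xu,xus\}$ with $x\in\Gamma_j/\Gamma_n$, $u\in U$ and $s\in S$. Write $us=\gamma u'$ with $\gamma\in\Gamma_j$ and $u'\in U$. In $H_n$, walk from $xu$ to $x$, then along a shortest $Y$-word for $\gamma$ to $x\gamma$, then to $x\gamma u'=xus$. There are only finitely many pairs $(u,s)$, so these walks have bounded length.

Hence $\mathcal H\simeq\mathcal G$, and counting edges gives
$$c(\mathcal G)\le\frac{d(\Gamma_j)+N_j-1}{N_j}.$$
Letting $j\to\infty$ proves the first assertion. (The limit exists because $(d(\Gamma_j)-1)/N_j$ is nonincreasing, by Schreier's formula.)

### 5.2. One integer matrix

Now let $\Gamma$ be finitely presented. Let $R$ be the set of nonempty words in $S$ of length at most $q$ that equal $1$ in $\Gamma$. Fix any $q\ge2$ large enough that $\Gamma=\langle S\mid R\rangle$.

For a function $\omega$ on $\Gamma\times S$, define a function on $\Gamma\times R$ by
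$$(\delta\omega)(x,s_1\cdots s_l)=\sum_{i=1}^l\omega(xs_1\cdots s_{i-1},\,s_i).$$
The same formula with $x\in Q_n$ defines a finite integer matrix $\delta_n$. Let $z_n(K)$ be the dimension of its kernel over $K$.

For large $n$, the oriented edges of $G_n$ correspond to $Q_n\times S$, and its nonempty closed walks of length at most $q$ correspond to $Q_n\times R$. The words $ss^{-1}$ impose antisymmetry. So for large $n$,
$$z_n(K)=\dim Z^q_K(G_n).\tag{4}$$

We will prove that
$$z_n(K)=\dim\operatorname{Hom}(\Gamma_n,K)+N_n-1,\tag{5}$$
$$\lim_n z_n(\mathbb Q)/N_n=1+b_1^{(2)}(\Gamma).\tag{6}$$

These identities finish the proof. Their right sides do not depend on $q$, and the spaces $Z^q_K$ decrease as $q$ grows. So (2) and (4) give
$$\beta_{\mathbb F_p}(\mathcal G)=\liminf_n\frac{\dim\operatorname{Hom}(\Gamma_n,\mathbb F_p)}{N_n},\qquad\beta_{\mathbb Q}(\mathcal G)=b_1^{(2)}(\Gamma).$$
Here $\operatorname{Hom}(\Gamma_n,\mathbb F_p)$ is dual to $H_1(\Gamma_n,\mathbb F_p)$. Reduction modulo $p$ cannot increase the rank of $\delta_n$, so $\beta_{\mathbb Q}\le\beta_{\mathbb F_p}$. The last inequality of the theorem is (3).

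### 5.3. Proof of (5)

Lift $\omega\in\ker\delta_n$ to $\Gamma\times S$. Inserting or deleting a word of $R$ does not change its sum along a walk. Since $R$ is a set of defining relations, the sum around every closed walk in $\Gamma$ is zero. Therefore
$$\omega(x,s)=f(xs)-f(x)$$
for a unique $f:\Gamma\to K$ with $f(1)=0$.

Conversely, such an $f$ defines an element of $\ker\delta_n$ exactly when these differences are invariant under left translation by $\Gamma_n$. This says that $f(\gamma x)-f(x)$ is constant in $x$ for each $\gamma\in\Gamma_n$, that is,
$$f(\gamma x)=f(\gamma)+f(x)\qquad(\gamma\in\Gamma_n,\ x\in\Gamma).$$
Such a function is freely specified by a homomorphism $\Gamma_n\to K$ and by its values at representatives of the other $N_n-1$ cosets. ∎

### 5.4. Proof of (6)

Regard $\delta$ as an operator $\ell^2(\Gamma\times S)\to\ell^2(\Gamma\times R)$, and let $P$ be the orthogonal projection onto its kernel.

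By definition, $b_1^{(2)}(\Gamma)$ is the von Neumann dimension of $\ker\delta$ minus that of the closure of the space of gradients of functions in $\ell^2(\Gamma)$; see [L2, Chapter 1]. The latter dimension is $1$, because the gradient is injective on $\ell^2(\Gamma)$ when $\Gamma$ is infinite. Thus
$$1+b_1^{(2)}(\Gamma)=\tau(P),\qquad\text{where }\ \tau(B)=\sum_{s\in S}\langle B\mathbf 1_{(1,s)},\mathbf 1_{(1,s)}\rangle .$$

The operators $\delta$ and $\delta_n$ are given by one fixed $R\times S$ matrix whose entries are finite sums of right translations. Translations have norm one, so some $M\ge1$ bounds $\|\delta\|^2$ and all the $\|\delta_n\|^2$. Put
$$T=I-\delta^*\delta/M,\qquad T_n=I-\delta_n^*\delta_n/M .$$
These operators lie between $0$ and $I$. We make three observations.

**(i)** *As $m\to\infty$, $\tau(T^m)\to\tau(P)$.* The powers of a positive contraction converge strongly to the projection onto its fixed space, which here is $\ker\delta$.

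**(ii)** *For fixed $m$ and large $n$, $\operatorname{tr}(T_n^m)/N_n=\tau(T^m)$.* View $T^m$ as an $S\times S$ matrix over the group ring $\mathbb R\Gamma$, and add its diagonal entries. In this element of $\mathbb R\Gamma$, the coefficient of $1$ is $\tau(T^m)$. The sum of the coefficients of all elements of $\Gamma_n$ is $\operatorname{tr}(T_n^m)/N_n$. The support is finite, so the two agree for large $n$.

**(iii)** *For all $n$ and all $m\ge2$,*
$$0\le\frac{\operatorname{tr}(T_n^m)-z_n(\mathbb Q)}{N_n}\le\frac{|S|\log M}{\log m}.$$

To see this, let $\lambda$ run over the nonzero eigenvalues of $\delta_n^*\delta_n$, with multiplicity. The numerator equals $\sum_\lambda(1-\lambda/M)^m\ge0$. There are at most $|S|N_n$ such eigenvalues. Their product is at least $1$, because up to sign it is a nonzero coefficient of the characteristic polynomial of an integer matrix. For $0\le t<1$,
$$t^m\log m\le\sum_{i=1}^m\frac{t^i}{i}\le\log\frac1{1-t}.$$
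Taking $t=1-\lambda/M$ and summing gives
$$(\log m)\sum_\lambda(1-\lambda/M)^m\le\sum_\lambda\log\frac M\lambda\le|S|N_n\log M,$$
which proves (iii).

By (ii) and (iii), every limit point of $z_n(\mathbb Q)/N_n$ lies within $|S|\log M/\log m$ of $\tau(T^m)$. Let $m\to\infty$ and apply (i). This proves (6) and completes the proof of Theorem B. ∎
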